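\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}

\begin{document}

\title[Subalgebras of a scattered C*-algebra]{On a scattered C*-algebra whose nonseparable subalgebras have separable codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A C*-algebra is scattered if it has a composition series whose successive quotients are algebras of compact operators. Our main result is the construction in {\sf ZFC} of a nonseparable scattered C*-algebra $\A$ of operators on $\ell_2$ such that:
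\begin{itemize}
\item for every nonseparable C*-subalgebra $\B$ of $\A$ there is a separable ideal $\I$ of $\A$ with $\B+\I=\A$,
\item there is no strictly decreasing $\omega_1$-sequence of C*-subalgebras of $\A$.
\end{itemize}
This gives strong negative answers to a question of Dixmier and to two questions of Hida and Koszmider:
\begin{itemize}
\item no nonseparable commutative C*-algebra is a quotient of a subalgebra of $\A$,
\item $\A$ has no uncountable irredundant set.
\end{itemize}
Under Martin's axiom and the negation of {\sf CH}, no nonseparable commutative scattered algebra has the last property. We also show in {\sf ZFC} that some Akemann-Doner algebra has a subalgebra of density $\mathfrak c$ all of whose commutative subalgebras are separable.
\end{abstract}

\section{Introduction}

A C*-algebra is \emph{scattered} if it has a composition series whose successive quotients are algebras of compact operators on Hilbert spaces (see \cite{cb}). Scattered algebras are of type I, and those of density at most $\omega_1$ are approximately finite dimensional (AF) in the sense of \cite{farah-katsura}. A \emph{subquotient} of a C*-algebra is a quotient of one of its C*-subalgebras. A subset $X$ of a C*-algebra is \emph{irredundant} if no $x\in X$ lies in the C*-algebra generated by $X\setminus\{x\}$.

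Dixmier wanted to know whether nonseparability of a C*-algebra is always witnessed by a commutative subalgebra. It is not. Akemann and Doner \cite{akemann-doner} built a scattered counterexample from an almost disjoint family under the continuum hypothesis ({\sf CH}). Popa \cite{popa} showed in {\sf ZFC} that the reduced C*-algebra of an uncountable free group is another one. Bice and Koszmider \cite{bice-koszmider} removed {\sf CH} from the first construction by means of a Luzin family. Guzm\'an, Hru\v s\'ak and Koszmider \cite{ghk} then proved that {\sf ZFC} does not decide whether every Akemann-Doner algebra of density $\mathfrak c$ has a nonseparable commutative subalgebra.

These examples miss a positive answer only narrowly. A nonseparable Akemann-Doner algebra has the commutative quotient $c_0(\omega_1)$, and Popa's algebra is generated by an uncountable irredundant set. So one may hope that a forcing axiom rescues a weaker form of Dixmier's statement. The commutative theory supports this hope. Uncountable Boolean algebras with no uncountable irredundant sets were constructed by Rubin \cite{rubin} from $\diamondsuit$ and by Kunen (see \cite{negrepontis}) from {\sf CH}, but Todorcevic \cite{todorcevic-irr, todorcevic-biorth} proved that there are none under Martin's axiom ({\sf MA}) and $\neg${\sf CH}. Hida and Koszmider \cite{hida-koszmider} used $\diamondsuit$ to construct a nonseparable scattered C*-algebra with no nonseparable commutative subalgebra and no uncountable irredundant set. Theirs is the earlier result closest to the present paper. They asked (Questions 1.3 and 1.6 of the arXiv version) whether the following statements are consistent:
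\begin{itemize}
\item every nonseparable C*-algebra, or at least every nonseparable scattered algebra of operators on $\ell_2$, has an uncountable irredundant set,
\item every nonseparable scattered C*-algebra has a quotient with a nonseparable commutative subalgebra.
\end{itemize}

We refute both statements in {\sf ZFC}. The reason has nothing to do with commutativity: a scattered algebra may have essentially no nonseparable subalgebra other than itself. Our main results (Theorem \ref{main}) say that there is a nonseparable scattered C*-algebra $\A$ of operators on $\ell_2$ such that:
\begin{itemize}
\item Every nonseparable C*-subalgebra $\B$ of $\A$ satisfies $\B+\I=\A$ for some separable ideal $\I$ of $\A$.
\item There is no strictly decreasing $\omega_1$-sequence of C*-subalgebras of $\A$.
\end{itemize}
Thus $\A$ is, modulo separable ideals, a C*-algebraic counterpart of Shelah's J\'onsson group \cite{shelah}. It follows that:
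\begin{itemize}
\item Every commutative subquotient of $\A$ is separable (Theorem \ref{subquotients}).
\item Every irredundant subset of $\A$ is countable (Theorem \ref{irredundant}).
\end{itemize}
By Todorcevic's theorem and \cite{hida-koszmider}, under {\sf MA}$+\neg${\sf CH} every nonseparable commutative scattered algebra has an uncountable irredundant set. So noncommutativity is essential here. Our methods say nothing about the remaining commutative problem, which concerns $C(K)$ for $K$ not totally disconnected.

Like the algebras of \cite{hida-koszmider} and \cite{nonstable}, $\A$ is \emph{thin-tall}. It is the union of an $\omega_1$-chain of separable ideals, with one irreducible representation $\pi_\alpha$ for each $\alpha<\omega_1$. As in the spaces of Kunen and Ostaszewski \cite{ostaszewski}, the behaviour of an uncountable set is controlled at its accumulation points. However, we use no guessing principle and no special coloring or almost disjoint family. Instead we prescribe how $\pi_\alpha$ behaves as $\alpha$ tends to a limit ordinal $\delta$. Every vector state of $\pi_\alpha$ converges to a \emph{faithful} normal state of $\pi_\delta$, which has no analogue for points of a topological space. Moreover, an element which is nontrivial at $\delta$ moves vectors of $\pi_\alpha$ to a place where the algebra acts through $\pi_{\alpha+1}$ and a fixed completely positive map $\Theta$. This forces a nonseparable subalgebra to be irreducible in almost all $\pi_\alpha$.

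We also return to the density $\mathfrak c$ and show that the independence result of \cite{ghk} does not extend to subalgebras of Akemann-Doner algebras:
\begin{itemize}
\item In {\sf ZFC} some Akemann-Doner algebra has a C*-subalgebra of density $\mathfrak c$ with no nonseparable commutative subalgebra (Theorem \ref{continuum}).
\end{itemize}

Section 2 lists the known facts that we need and introduces the map $\Theta$. The algebra $\A$ is constructed in Section 3 and its subalgebras are analyzed in Section 4. Section 5 contains the applications.

Throughout, $H=\ell_2$ with its standard basis $(e_n)_{n\in\N}$, and $B(H)$ and $\K$ are the algebras of bounded and of compact operators on $H$. Subalgebras are C*-subalgebras and ideals are closed and two-sided. $M(\B)$ is the multiplier algebra of $\B$. For a self-adjoint set $X\subseteq B(H)$, $X'$ and $X''$ are its commutant and bicommutant. Background can be found in \cite{davidson, dixmier, pedersen}.

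\section{Preliminaries}

\subsection{AF algebras and columns}

We use the following known results.

\begin{lemma}\label{facts}\leavevmode
\begin{enumerate}
\item The class of separable AF algebras is closed under extensions, countable inductive limits and hereditary subalgebras. Each of its members has an approximate unit of projections \cite[Chapter III]{davidson}, \cite{elliott}.
\item If $\mathcal J$ is a separable AF ideal of a C*-algebra $\B$, then every $*$-homomorphism from a matrix algebra into $\B/\mathcal J$ lifts to a $*$-homomorphism into $\B$ \cite[Section III.6]{davidson}.
\item A separable AF algebra $\B$ with no nonzero bounded trace is stable, i.e., $\B\cong\B\otimes\K$ \cite{blackadar}.
\item A surjective $*$-homomorphism between separable C*-algebras extends to a surjective $*$-homomorphism between their multiplier algebras \cite[3.12.10]{pedersen}.
\item A subalgebra of a postliminal (in particular, of a scattered) C*-algebra is postliminal. The range of a nonzero irreducible representation of a postliminal algebra contains all compact operators \cite[Section 4.3]{dixmier}.
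\end{enumerate}
\end{lemma}

Let $Q$ be a projection in a separable AF algebra $\B$. By (1), the algebra $(1-Q)\B(1-Q)$ is AF and has an approximate unit of projections. Hence $\B$ has an approximate unit consisting of projections $P\geq Q$.

An \emph{$N$-column} in a C*-algebra is a sequence $S=(S_0,\dots,S_N)$ such that $S_0$ is a projection and $S_i^*S_j=\delta_{ij}S_0$ for all $i,j\leq N$. Then $S_i=S_iS_0$, the elements $S_iS_j^*$ are matrix units, and $1_S=\sum_iS_iS_i^*$ is a projection. By Lemma \ref{facts} (2), columns lift from quotients by separable AF ideals. If $S$ and $S'$ are $N$-columns with $1_S1_{S'}=0$, then $S+S'$ is an $N$-column.

\subsection{A completely positive map}

\begin{lemma}\label{theta}
There is a normal unital completely positive map $\Theta:B(H)\to B(H)$ with the following property. If $\M_0,\M_1,\M_2$ are infinite dimensional von Neumann algebras on $H$ such that $\Theta[\M_2]\subseteq\M_1$ and $\Theta[\M_1]\subseteq\M_0$, then $\M_0=B(H)$.
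\end{lemma}

\begin{proof}
Let $Je_n=(e_{n-1}+e_{n+1})/2$, where $e_{-1}=0$. So $J$ is a self-adjoint contraction. Let $Q_j$ be the projection onto the span of $e_{2j}$ and $e_{2j+1}$. Call a nonzero finite sum of distinct $Q_j$s a \emph{block}. Let $(\mu_j)_{j\in\N}$ be norm dense in the set of normal states of $B(H)$, and put
$$\nu_+(y)=\langle ye_0,e_0\rangle,\qquad \nu_-(y)=\sum_{j\in\N}2^{-j-1}\langle ye_{2j},e_{2j}\rangle,\qquad \chi=\nu_+-\nu_-.$$
We have $\chi(Q_0)=1/2$ and $\chi(Q_j)=-2^{-j-1}$ for $j\geq1$. So $\chi$ vanishes on no block. Define
$$\Theta(y)=\nu_+(y)\frac{1+J}{4}+\nu_-(y)\frac{1-J}{4}+\sum_j2^{-j-1}\mu_j(y)Q_j+\mu_0(y)\Big(\frac12-\sum_j2^{-j-1}Q_j\Big).$$
Each term is a normal state times a positive operator, and these operators add up to $1$. So $\Theta$ is normal, unital and completely positive. For a suitable scalar $\lambda(y)$ we have
\begin{equation}\label{form}
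\Theta(y)=\lambda(y)1+\frac{\chi(y)}{4}J+\sum_j2^{-j-1}\big(\mu_j(y)-\mu_0(y)\big)Q_j.
\end{equation}

An infinite dimensional von Neumann algebra $\M$ contains a self-adjoint nonscalar $y$ with $\chi(y)=0$. As $y$ is not a scalar, $\mu_j(y)\neq\mu_0(y)$ for some $j$. By \eqref{form}, $\Theta(y)-\lambda(y)1$ is a nonzero compact self-adjoint operator whose spectral projections at nonzero eigenvalues are blocks. So $\Theta[\M]''$ contains a block.

It follows that $\M_1$ contains a block $Q'$ and $\M_0$ contains a block $Q$. The operator $Z=\Theta(Q')\in\M_0$ is self-adjoint and tridiagonal, and all its entries next to the diagonal are nonzero. Let $G\subseteq H$ be a closed subspace reducing $Q$ and $Z$. It suffices to show that $G$ is trivial.

One of $Q[G]\subseteq G$ and $Q[G^\perp]\subseteq G^\perp$ is nonzero, so we may assume that $G$ contains a nonzero finitely supported vector $v$. If $r$ is the maximum of the support of $v$, then $r+k$ is the maximum of the support of $Z^kv$. Hence $G^\perp$ is finite dimensional. For the same reason $G^\perp$ contains no nonzero finitely supported vector, and so $Q[G^\perp]=\{0\}$. If $G^\perp$ were nonzero, it would contain an eigenvector of $Z$, and this vector would vanish at two consecutive coordinates. The three-term recurrence given by $Z$ shows that this is impossible.
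\end{proof}

\subsection{Fixed operators}\label{fixed}

The following objects are fixed for the rest of the paper. Let $\Theta$ be as in Lemma \ref{theta}. By Stinespring's theorem there is an isometry $W:H\to H\otimes H$ such that $\Theta(y)=W^*(y\otimes1)W$. Choose a unitary $U:H\otimes H\otimes H\to H$. For $y\in B(H)$ and $\zeta,v\in H$ put
$$\kappa(y)=U(y\otimes1\otimes1)U^*,\qquad s_\zeta v=U(Wv\otimes\zeta).$$
For $n\geq1$ let $E_n$ be the projection onto the span of $\{U(e_a\otimes e_b\otimes e_c)\mid a,b,c<n\}$, and let
$$\G_n=\{s_\zeta\mid \zeta\perp e_0,\dots,e_{n-1}\}.$$
The $E_n$s have finite rank and increase strongly to $1$. The $\G_n$s form a decreasing sequence of linear subspaces of $B(H)$. We have $s_{\zeta'}^*s_\zeta=\langle\zeta,\zeta'\rangle1$, and for $g\in\G_n$ and $y\in B(H)$,
\begin{equation}\label{g}
E_ng=0,\qquad g^*g=\|g\|^21,\qquad g^*\kappa(y)g=\|g\|^2\Theta(y).
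\end{equation}
Finally, fix a faithful normal state $\rho$ on $B(H)$.

\section{A thin-tall algebra with prescribed limits in ZFC}

\begin{definition}\label{chain}
Let $1\leq\beta\leq\omega_1$. A \emph{chain of height $\beta$} consists of subalgebras $\I_\alpha\subseteq B(H)$ for $\alpha\leq\beta$ and $*$-homomorphisms $\pi_\alpha:\I_\beta\to B(H)$ for $\alpha<\beta$ which satisfy the following, where $\rho_\alpha=\rho\circ\pi_\alpha$:
\begin{enumerate}
\item The $\I_\alpha$s form an increasing sequence of ideals of $\I_\beta$, and $\I_0=\{0\}$. For limit $\delta$, $\I_\delta$ is the closure of $\bigcup_{\alpha<\delta}\I_\alpha$.
\item $\ker\pi_\alpha=\I_\alpha$ and $\pi_\alpha[\I_{\alpha+1}]=\K$ for all $\alpha<\beta$, and $\pi_0$ is the inclusion.
\item If $\alpha+2\leq\beta$, then there is a $*$-homomorphism $\theta_\alpha:\K\to\I_{\alpha+2}$ such that $\pi_{\alpha+1}(\theta_\alpha(y))=y$ and $\pi_\alpha(\theta_\alpha(y))=\kappa(y)$ for all $y\in\K$.
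\item If $\delta<\beta$ is a limit ordinal, $x\in\I_{\delta+1}$, $n\geq1$ and $\varepsilon>0$, then for all sufficiently large $\alpha<\delta$ there is $g\in\G_n$ such that
$$\big\|\big(\pi_\alpha(x)-\rho_\delta(x)1-g\big)E_n\big\|<\varepsilon.$$
\end{enumerate}
\end{definition}

In a chain, $\I_\alpha$ is separable and AF for each countable $\alpha$, by Lemma \ref{facts} (1). It is also stable, by Lemma \ref{facts} (3). Indeed, $\K$ has no nonzero bounded trace, so by induction a bounded trace on $\I_\alpha$ vanishes on all $\I_\xi$ for $\xi\leq\alpha$.

As $\K\subseteq\I_\beta\subseteq B(H)$, we regard $M(\I_\beta)$ as a subalgebra of $B(H)$. Each $\pi_\alpha$ extends uniquely to a unital representation of $M(\I_\beta)$, also denoted $\pi_\alpha$. For $b\in M(\I_\beta)$ and $\alpha\leq\alpha'<\beta$ we have
\begin{equation}\label{kernels}
\pi_\alpha(b)=0\ \Longrightarrow\ \pi_{\alpha'}(b)=0,
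\end{equation}
since $\pi_\alpha(b)=0$ gives $b\I_\beta\subseteq\I_\alpha\subseteq\I_{\alpha'}$.

\begin{lemma}\label{limits}
Suppose that a chain of height $\beta$ is given, $\delta<\beta$ is a limit ordinal, $x\in\I_\beta+\C1$ and $n\geq1$. Then:
\begin{enumerate}
\item The conclusion of Definition \ref{chain} (4) holds for $x$.
\item $E_n\pi_\alpha(x)E_n$ converges to $\rho_\delta(x)E_n$ as $\alpha\to\delta$.
\item If $\rho_\delta(x)=0$ and $\rho_\delta(x^*x)=1$, then the operators $g$ in (1) can be chosen of norm one.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $x$, (1) implies (2) because $E_ng=0$. So both hold for $x\in\I_{\delta+1}+\C1$. Now let $x$ be arbitrary. Given $l$, choose a self-adjoint $e\in\I_{\delta+1}$ with $\pi_\delta(e)=E_l$. By (2) applied to $(1-e)^2$,
\begin{equation}\label{cover}
\lim_{\alpha\to\delta}\|(1-\pi_\alpha(e))E_n\|^2=\rho(1-E_l).
\end{equation}
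So $\limsup_{\alpha\to\delta}\|\pi_\alpha(x-xe)E_n\|\leq\|x\|\rho(1-E_l)^{1/2}$. The same number bounds $|\rho_\delta(x-xe)|$, and it tends to $0$ as $l\to\infty$. Since $xe\in\I_{\delta+1}$, we obtain (1).

For (3), note that $\|\pi_\alpha(x)E_n\|\to1$ by (2) applied to $x^*x$, while $\|gE_n\|=\|g\|$ by \eqref{g}. So $g$ can be normalized at the cost of an arbitrarily small error.
\end{proof}

Say that an $N$-column $S$ in $\I_\beta$ is \emph{$(n,\varepsilon)$-good at $\alpha$} if $\|(\pi_\alpha(S_0)-1)E_n\|<\varepsilon$ and for each $1\leq i\leq N$ there is $g_i\in\G_n$ with $\|(\pi_\alpha(S_i)-g_i)E_n\|<\varepsilon$. The next lemma is the heart of the construction. It finds a single column which is good on a whole interval of ordinals.

\begin{lemma}\label{columns}
Suppose that a chain of height $\beta$ is given, $\xi<\gamma<\beta$, and $P\in\I_{\xi+1}$ is a projection. Let $N\geq0$, $n\geq1$ and $\varepsilon>0$. Then there is an $N$-column in $(1-P)\I_{\gamma+1}(1-P)$ which is $(n,\varepsilon)$-good at every $\alpha\in(\xi,\gamma]$.
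\end{lemma}

\begin{proof}
We proceed by induction on $\gamma$, for all values of the other parameters. Choose $l\geq n$ with $\rho(1-E_l)<\varepsilon^2/4$. Put $R_0=E_l$ and $R_i=s_{e_{l+i}}E_l$ for $1\leq i\leq N$. By \eqref{g} this is an $N$-column in $\K$. For $i\geq1$ we have $R_i=(1-E_l)R_i$, and so $|\rho(R_i)|<\varepsilon/2$ by the Cauchy-Schwarz inequality. Lift $R$ along $\pi_\gamma$ to an $N$-column $T$ in $\I_{\gamma+1}$. Clearly $T$ is $(n,\varepsilon)$-good at $\gamma$.

There is $\eta\in[\xi,\gamma)$ such that $T$ is $(n,\varepsilon)$-good at every $\alpha\in(\eta,\gamma]$. If $\gamma$ is a successor, take its predecessor. If $\gamma$ is a limit, apply \eqref{cover} to $e=T_0$, and apply Definition \ref{chain} (4) with $\varepsilon/2$ to $T_1,\dots,T_N$.

If $\eta>\xi$, the inductive hypothesis gives an $N$-column $S'$ in $(1-P)\I_{\eta+1}(1-P)$ which is $(n,\varepsilon/2)$-good at every $\alpha\in(\xi,\eta]$. If $\eta=\xi$, let $S'=0$. Put $Q=P+1_{S'}$, a projection in $\I_{\eta+1}$. The quotient map sends $(1-Q)\I_{\gamma+1}(1-Q)$ onto $\I_{\gamma+1}/\I_{\eta+1}$, and its kernel there is the AF algebra $(1-Q)\I_{\eta+1}(1-Q)$. So there is an $N$-column $S''$ in $(1-Q)\I_{\gamma+1}(1-Q)$ which agrees with $T$ modulo $\I_{\eta+1}$.

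We claim that the $N$-column $S=S'+S''$ works. If $\alpha\in(\eta,\gamma]$, then $\pi_\alpha$ vanishes on $\I_{\eta+1}$, so $\pi_\alpha(S_i)=\pi_\alpha(T_i)$ for all $i\leq N$. If $\alpha\in(\xi,\eta]$, then $S''_iS'_0=0$ gives
$$\|\pi_\alpha(S''_i)E_n\|=\|\pi_\alpha(S''_i)(1-\pi_\alpha(S'_0))E_n\|<\varepsilon/2$$
for all $i\leq N$. In both cases $S$ is $(n,\varepsilon)$-good at $\alpha$.
\end{proof}

\begin{theorem}\label{existence}
There is a chain of height $\omega_1$.
\end{theorem}

\begin{proof}
We construct by recursion chains of all heights $\beta\leq\omega_1$, each extending the previous ones. Start with $\I_1=\K$. At a limit height take the closure of the union and extend the $\pi_\alpha$s by continuity. Their kernels do not grow, because the map induced by $\pi_\alpha$ on the quotient by $\I_\alpha$ is isometric on a dense subalgebra.

It remains to extend a chain of countable height $\beta$ to a chain of height $\beta+1$. We will define a linear map $\theta:\K\to M(\I_\beta)$ which induces an injective $*$-homomorphism into $M(\I_\beta)/\I_\beta$. Then we put
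$$\I_{\beta+1}=\I_\beta+\theta[\K],\qquad \pi_\beta(c+\theta(y))=y\quad(c\in\I_\beta,\ y\in\K).$$
This is a C*-algebra in which all $\I_\alpha$ for $\alpha\leq\beta$ are ideals, and $\pi_\beta$ has kernel $\I_\beta$ and range $\K$. The representations $\pi_\alpha$ for $\alpha<\beta$ are already defined on $M(\I_\beta)$. We have to check that their kernels in $\I_{\beta+1}$ are contained in $\I_\beta$, and to verify the new instance of (3) or (4) of Definition \ref{chain}.

\smallskip
\noindent\textsc{Case 1.} $\beta=\gamma+1$.

Identify $\I_\beta$ with $\I_\beta\otimes\K\otimes\K$ and let $\theta'(y)=1\otimes y\otimes1\in M(\I_\beta)$. Then $\pi_\gamma\circ\theta'$ is a nondegenerate representation of $\K$ on $H$. It has infinite multiplicity, as it commutes with another nondegenerate representation of $\K$. So there is a unitary $u\in B(H)$ with $u\pi_\gamma(\theta'(y))u^*=\kappa(y)$ for all $y\in\K$.

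Write $u=\exp(ih)$ with $h$ self-adjoint. By Lemma \ref{facts} (4) there is a self-adjoint $h'\in M(\I_\beta)$ with $\pi_\gamma(h')=h$. Put $\theta(y)=\exp(ih')\theta'(y)\exp(-ih')$. Then $\theta$ is a $*$-homomorphism and $\pi_\gamma(\theta(y))=\kappa(y)$.

Since $\pi_\gamma[\I_\beta]=\K$ and $\kappa(y)$ is compact only for $y=0$, the map induced by $\theta$ is injective. For the same reason $\pi_\gamma(c+\theta(y))=0$ implies $y=0$. By \eqref{kernels} this gives the condition on the kernels. Definition \ref{chain} (3) holds with $\theta_\gamma=\theta$.

\smallskip
\noindent\textsc{Case 2.} $\beta$ is a limit ordinal.

Choose $\gamma_1<\gamma_2<\dots$ cofinal in $\beta$ and a sequence $(a_n)_{n\geq1}$ dense in $\I_\beta$ with $a_n\in\I_{\gamma_n+1}$. Let $d_n$ be the rank of $E_n$ and put $N_n=d_n^2-1$ and $\varepsilon_n=1/(n(d_n^2+1))$. Using Lemma \ref{columns} and the remark following Lemma \ref{facts}, choose recursively projections $P_n\in\I_{\gamma_n+1}$ and $N_n$-columns $S^n$ in $(1-P_n)\I_{\gamma_{n+1}+1}(1-P_n)$ such that:
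\begin{itemize}
\item $\|(1-P_n)a_i\|<1/n$ for $i\leq n$,
\item $S^n$ is $(n,\varepsilon_n)$-good at every $\alpha\in(\gamma_n,\gamma_{n+1}]$,
\item $P_{n+1}\geq P_n+1_{S^n}$.
\end{itemize}
So $(P_n)_{n\geq 1}$ is an approximate unit of $\I_\beta$.

Every state of a matrix algebra is a vector state in its representation on the tensor square. So there is an orthonormal basis $f^n_0,\dots,f^n_{N_n}$ of $E_n[H]\otimes E_n[H]$ such that
$$\langle(y\otimes1)f^n_0,f^n_0\rangle=\rho(y)/\rho(E_n)\quad\hbox{for all } y\in E_nB(H)E_n.$$
For such $y$ put
$$\sigma_n(y)=\sum_{i,j\leq N_n}\langle(y\otimes1)f^n_j,f^n_i\rangle\,S^n_i(S^n_j)^*.$$
This is a $*$-homomorphism with values under $P_{n+1}-P_n$. It is nonzero, as $\varepsilon_n<1$ implies $S^n_0\neq0$, and so it is isometric. For $y\in\K$ define
$$\theta(y)=\sum_{n\geq1}\sigma_n(E_nyE_n).$$
A bounded series of self-contained blocks like this one, with the $n$-th term in $(P_{n+1}-P_n)\I_\beta(P_{n+1}-P_n)$, converges strictly in $M(\I_\beta)$. Its sum is in $\I_\beta$ if and only if its terms tend to $0$ in norm. Since $E_nyE_n\to y$ in norm for $y\in\K$, the map $\theta$ induces an injective $*$-homomorphism into $M(\I_\beta)/\I_\beta$.

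We verify Definition \ref{chain} (4) for $\delta=\beta$. If $x\in\I_\beta$, then $\|\pi_\alpha(x)\|\to0$ as $\alpha\to\beta$. So it is enough to consider $x=\theta(y)$. Let $\alpha\in(\gamma_n,\gamma_{n+1}]$. We have
$$\theta(y)S^n_0=\sum_{i\leq N_n}c_iS^n_i,\qquad\hbox{where}\quad c_i=\langle(E_nyE_n\otimes1)f^n_0,f^n_i\rangle.$$
Let $g_1,\dots,g_{N_n}\in\G_n$ witness that $S^n$ is good at $\alpha$, and put $g=\sum_{i\geq1}c_ig_i\in\G_n$. As $|c_i|\leq\|y\|$ and $\|(1-\pi_\alpha(S^n_0))E_n\|<\varepsilon_n$, we get
$$\big\|\big(\pi_\alpha(\theta(y))-c_01-g\big)E_n\big\|\leq\|y\|\varepsilon_n+d_n^2\|y\|\varepsilon_n=\|y\|/n.$$
Here $c_0=\rho(E_nyE_n)/\rho(E_n)$ tends to $\rho(y)=\rho_\beta(x)$ as $n\to\infty$. Since $E_m\leq E_n$ and $\G_n\subseteq\G_m$ for $m\leq n$, this proves (4).

Finally, suppose that $b=c+\theta(y)$ is in the kernel of some $\pi_\alpha$ with $\alpha<\beta$. By \eqref{kernels}, $\pi_{\alpha'}(b^*b)=0$ for all large $\alpha'<\beta$. Applying (4) to $b^*b$ and using $E_ng=0$ we obtain $\rho(y^*y)=0$. As $\rho$ is faithful, $y=0$.
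\end{proof}

\section{Nonseparable subalgebras}

From now on we fix a chain of height $\omega_1$ and put $\A=\I_{\omega_1}=\bigcup_{\alpha<\omega_1}\I_\alpha$. This is a nonseparable scattered subalgebra of $B(H)$. Since $\ker\pi_\alpha$ is separable, $\pi_\alpha[\B]$ is nonseparable for every nonseparable subalgebra $\B\subseteq\A$ and every $\alpha<\omega_1$.

\begin{lemma}\label{far}
Let $b\in\A$, $\alpha<\omega_1$, $n\geq1$ and $\varepsilon>0$. There is $m\geq n$ such that every $g\in\G_m$ of norm one satisfies
$$\big\|E_n\big(g^*\pi_\alpha(b)g-\Theta(\pi_{\alpha+1}(b))\big)E_n\big\|<\varepsilon.$$
\end{lemma}

\begin{proof}
Let $D=\pi_\alpha(b)-\kappa(\pi_{\alpha+1}(b))$. By \eqref{g} it suffices to make $\|DgE_n\|$ smaller than $\varepsilon$. For $y\in\K$ the element $b\theta_\alpha(y)-\theta_\alpha(\pi_{\alpha+1}(b)y)$ belongs to $\ker\pi_{\alpha+1}=\I_{\alpha+1}$. So its image under $\pi_\alpha$, which is $D\kappa(y)$, is compact.

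Choose a finite rank projection $y$ with $\|D\|\,\|((1-y)\otimes1)WE_n\|<\varepsilon/2$. Then choose $m\geq n$ with $\|D\kappa(y)(1-E_m)\|<\varepsilon/2$. If $g\in\G_m$ has norm one, then $g=(1-E_m)g$ and $\|(1-\kappa(y))gE_n\|=\|((1-y)\otimes1)WE_n\|$. Hence $\|DgE_n\|<\varepsilon$.
\end{proof}

\begin{proposition}\label{key}
Suppose that $(\B_\alpha)_{\alpha<\omega_1}$ are subalgebras of $\A$ such that $\bigcap_{\alpha<\delta}\B_\alpha$ is nonseparable for every $0<\delta<\omega_1$. Then for all but countably many $\alpha<\omega_1$ we have
$$\Theta\big[\pi_{\alpha+1}[\B_\alpha]''\big]\subseteq\pi_\alpha[\B_\alpha]''.$$
\end{proposition}

\begin{proof}
Suppose not. As $\Theta$ is unital and normal, for uncountably many $\alpha$ there are contractions $b_\alpha\in\B_\alpha$ and $T_\alpha\in\pi_\alpha[\B_\alpha]'$ such that $T_\alpha$ does not commute with $Z_\alpha=\Theta(\pi_{\alpha+1}(b_\alpha))$. So there are an uncountable $Y\subseteq\omega_1$, a projection $E=E_{n_0}$ and $\varepsilon>0$ such that
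\begin{equation}\label{big}
\|E[T_\alpha,Z_\alpha]E\|>\varepsilon\quad\hbox{for all }\alpha\in Y.
\end{equation}
By Lemma \ref{far} and the pigeonhole principle, for each $k\geq1$ there are an uncountable $Y_k\subseteq Y$ and integers $m_k\geq n_k\geq n_0$ such that for all $\alpha\in Y_k$:
\begin{enumerate}
\item[(a)] $\|(1-E_{n_k})T_\alpha E\|<1/k$ and $\|ET_\alpha(1-E_{n_k})\|<1/k$,
\item[(b)] $\|E_{n_k}(g^*\pi_\alpha(b_\alpha)g-Z_\alpha)E_{n_k}\|<1/k$ for all $g\in\G_{m_k}$ of norm one.
\end{enumerate}

Let $\delta<\omega_1$ be a limit ordinal such that $Y_k\cap\delta$ is cofinal in $\delta$ for every $k$. Choose $a\in\bigcap_{\alpha<\delta}\B_\alpha$ such that $\pi_\delta(a)$ is not a scalar. Since $\rho$ is faithful, some multiple $x$ of $a-\rho_\delta(a)1$ satisfies $\rho_\delta(x)=0$ and $\rho_\delta(x^*x)=1$. Only now we fix $k$, so large that
$$(10+2\|x\|^2)/k<\varepsilon,$$
and we write $F=E_{n_k}$. By Lemma \ref{limits} applied with $n=m_k$, there are $\alpha\in Y_k\cap\delta$ and $g\in\G_{m_k}$ of norm one such that $\|(\pi_\alpha(x)-g)F\|<1/k$.

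Put $X=\pi_\alpha(x^*b_\alpha x)$. Then $\|F(X-g^*\pi_\alpha(b_\alpha)g)F\|\leq3/k$, and so (b) gives
$$\|F(X-Z_\alpha)F\|\leq4/k.$$
By (a), every $V\in B(H)$ satisfies
$$\|E[T_\alpha,V]E-E[T_\alpha,FVF]E\|\leq2\|V\|/k.$$
We apply this to $V=Z_\alpha-X$, whose norm is at most $1+\|x\|^2$. Since $x^*b_\alpha x\in\B_\alpha$, the operator $X$ commutes with $T_\alpha$, and so $[T_\alpha,V]=[T_\alpha,Z_\alpha]$. Therefore
$$\|E[T_\alpha,Z_\alpha]E\|\leq2\|FVF\|+2\|V\|/k\leq(10+2\|x\|^2)/k<\varepsilon,$$
contradicting \eqref{big}.
\end{proof}

\begin{proposition}\label{uniform}
Suppose that $\mathfrak B$ is a family of subalgebras of $\A$ such that every countable nonempty subfamily of $\mathfrak B$ has nonseparable intersection. Then there is $\gamma<\omega_1$ such that $\B+\I_\gamma=\A$ for all $\B\in\mathfrak B$.
\end{proposition}

\begin{proof}
First we find $\gamma<\omega_1$ such that $\pi_\alpha[\B]$ is irreducible for all $\alpha\geq\gamma$ and all $\B\in\mathfrak B$. If there is no such $\gamma$, then there are an uncountable $Y\subseteq\omega_1$ and $\B_\alpha\in\mathfrak B$ for $\alpha\in Y$ such that $\pi_\alpha[\B_\alpha]''\neq B(H)$. Put $\B_\alpha=\A$ for $\alpha\notin Y$. Apply Proposition \ref{key} to the sequence $(\B_\alpha)_{\alpha<\omega_1}$. Apply it also to the shifted sequence whose $(\alpha+1)$-st term is $\B_\alpha$ and whose other terms are $\A$. We obtain $\alpha\in Y$ such that the algebras $\M_i=\pi_{\alpha+i}[\B_\alpha]''$ for $i=0,1,2$ satisfy
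$$\Theta[\M_2]\subseteq\M_1,\qquad\Theta[\M_1]\subseteq\M_0.$$
They are infinite dimensional, so $\M_0=B(H)$ by Lemma \ref{theta}. This is a contradiction.

Now let $\B\in\mathfrak B$ and $\alpha\geq\gamma$. By Lemma \ref{facts} (5) we have $\pi_\alpha[\B]\supseteq\K=\pi_\alpha[\I_{\alpha+1}]$, that is, $\I_{\alpha+1}\subseteq\B+\I_\alpha$. The sum $\B+\I_\gamma$ of a subalgebra and an ideal is closed. So it contains every $\I_\alpha$, by induction on $\alpha\geq\gamma$.
\end{proof}

\begin{theorem}\label{main}
In {\sf ZFC} there is a nonseparable scattered C*-algebra $\A\subseteq B(\ell_2)$, all of whose nonzero irreducible representations are infinite dimensional, such that:
\begin{enumerate}
\item for every nonseparable subalgebra $\B\subseteq\A$ there is a separable ideal $\I$ of $\A$ with $\B+\I=\A$,
\item there is no strictly decreasing $\omega_1$-sequence of subalgebras of $\A$.
\end{enumerate}
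\end{theorem}

\begin{proof}
Let $\A$ be as above. A nonzero representation of $\A$ induces a nonzero representation of some $\I_{\alpha+1}/\I_\alpha\cong\K$, so it is infinite dimensional. Item (1) is Proposition \ref{uniform} for $\mathfrak B=\{\B\}$.

For (2), suppose that $(\B_\xi)_{\xi<\omega_1}$ is strictly decreasing. A decreasing $\omega_1$-sequence of closed subsets of a separable metric space is eventually constant. So all $\B_\xi$ are nonseparable, and Proposition \ref{uniform} gives $\gamma<\omega_1$ with $\B_\xi+\I_\gamma=\A$ for all $\xi$. As $\I_\gamma$ is separable, there is $\xi$ such that $\B_\xi\cap\I_\gamma=\B_{\xi+1}\cap\I_\gamma$. Write any $b\in\B_\xi$ as $b'+c$ with $b'\in\B_{\xi+1}$ and $c\in\I_\gamma$. Then $c\in\B_\xi\cap\I_\gamma\subseteq\B_{\xi+1}$, so $b\in\B_{\xi+1}$. Hence $\B_\xi=\B_{\xi+1}$, a contradiction.
\end{proof}

\begin{remark}
The ideal in (1) cannot be omitted: for a nonzero projection $p\in\A$, the subalgebra $(1-p)\A(1-p)$ is proper and nonseparable.
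\end{remark}

\section{Applications: commutative subalgebras and irredundant sets}

In the next three results $\A$ is the algebra of Theorem \ref{main}.

\begin{theorem}\label{subquotients}
Every commutative subquotient of $\A$ is separable. In particular, no quotient of $\A$ has a nonseparable commutative subalgebra.
\end{theorem}

\begin{proof}
Suppose that $\mathcal J$ is an ideal of a subalgebra $\B\subseteq\A$ and that $\B/\mathcal J$ is nonseparable. Take a separable ideal $\I$ with $\B+\I=\A$. Then $\B/(\mathcal J+(\B\cap\I))$ is nonzero. It is a quotient both of $\B/\mathcal J$ and of $\B/(\B\cap\I)\cong\A/\I$. As $\A$ has no characters, $\B/\mathcal J$ is not commutative. For the second statement, note that a subalgebra of a quotient is a subquotient.
\end{proof}

\begin{theorem}\label{irredundant}
$\A$ has no uncountable irredundant set.
\end{theorem}

\begin{proof}
If $(a_\xi)_{\xi<\omega_1}$ is a one-to-one enumeration of an irredundant set, then the algebras generated by the tails $\{a_\eta\mid\eta\geq\xi\}$ form a strictly decreasing $\omega_1$-sequence.
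\end{proof}

Ghasemi and Koszmider \cite{nonstable} used the Luzin family with all countable separations from \cite{ghk} to construct a thin-tall algebra which is not stable, although it is the union of a chain of stable ideals. The algebra $\A$ has this property too, in the following form.

\begin{corollary}
$\A$ is not isomorphic to $\B\otimes\K$ or to $\B\otimes M_n$ for any C*-algebra $\B$ and any $n\geq2$.
\end{corollary}

\begin{proof}
Otherwise $\B$ is nonseparable, and for a rank one projection $p$ the subalgebra $\B\otimes p$ is nonseparable and has nonseparable codimension.
\end{proof}

Property (1) of Theorem \ref{main} forces the density to be $\omega_1$. For commutative subalgebras alone, however, the density $\mathfrak c$ can be reached in {\sf ZFC}. Recall from \cite{ghk} that an Akemann-Doner algebra is determined by an almost disjoint family of subsets of a countable set $T$ and a choice of a real rank one projection $q_A\in M_2$ for each member $A$ of the family. It is the subalgebra of $\ell_\infty(T,M_2)$ generated by $c_0(T,M_2)$ and the functions equal to $q_A$ on $A$ and to $0$ elsewhere. In the Sacks model every such algebra of density $\mathfrak c$ has a nonseparable commutative subalgebra \cite{ghk}. The almost disjoint family used below is due to Stepr\=ans (see \cite{spheres}).

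\begin{theorem}\label{continuum}
In {\sf ZFC} some Akemann-Doner algebra has a scattered subalgebra of density $\mathfrak c$ with no nonseparable commutative subalgebra.
\end{theorem}

\begin{proof}
Let $T=2^{<\omega}$ and let $q_0,q_1\in M_2$ be the projections onto two real lines at the angle $\pi/4$, so that $\|[q_0,q_1]\|=1/2$. The sets $A^i_x=\{t\in T\mid t^\frown i\subseteq x\}$, for $i\in\{0,1\}$ and $x\in2^\omega$ not eventually constant, form an almost disjoint family. Assign $q_i$ to $A^i_x$. The resulting Akemann-Doner algebra contains the projections $p_x$ given by $p_x(x\upharpoonright n)=q_{x(n)}$ and $p_x(t)=0$ for $t\not\subseteq x$.

Let $\mathcal D$ be generated by $c_0(T,M_2)$ and all $p_x$. The $p_x$s are pairwise orthogonal modulo $c_0(T,M_2)$, so $\mathcal D/c_0(T,M_2)\cong c_0(\mathfrak c)$. Hence $\mathcal D$ is scattered and has density $\mathfrak c$. If $\hat a(x)$ denotes the coordinate of the image of $a\in\mathcal D$ which corresponds to $p_x$, then
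$$\lim_{n\to\infty}\|a(x\upharpoonright n)-\hat a(x)q_{x(n)}\|=0.$$

Let $\mathcal C\subseteq\mathcal D$ be a nonseparable subalgebra. For uncountably many $x$ there is $a_x\in\mathcal C$ with $\hat a_x(x)=1$. For uncountably many of these $x$, the same $m$ satisfies $\|a_x(x\upharpoonright n)-q_{x(n)}\|<1/10$ for all $n\geq m$. Choose two of them, $x\neq y$, with $x\upharpoonright m=y\upharpoonright m$, and let $t$ be their longest common initial segment. One of $a_x(t)$, $a_y(t)$ is within $1/10$ of $q_0$ and the other is within $1/10$ of $q_1$. Therefore $\|[a_x(t),a_y(t)]\|\geq1/2-2(2/10+1/100)>0$, and $\mathcal C$ is not commutative.
\end{proof}

\end{document}
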